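\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ind}{\mathfrak{i}}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sg}{\{\pm1\}}
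\newcommand{\re}{{\upharpoonright}}
\newcommand{\cc}{{}^\frown}

\title{\Large\textbf{Separating the cardinal invariants related to density}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
\noindent\textit{Abstract.} Eight inequalities in the diagrams of the density variants of the splitting and reaping numbers were not known to be consistently strict. We show that all of them are. In particular, we prove Con$(\fs_{1/2}<\nonN)$ and Con$(\covN<\fr_{1/2})$, which answers two questions of \cite{FKL}, and we show that $\fs_{1/2\pm\epsilon}$ and $\fr_{1/2\pm\epsilon}$ can depend on $\epsilon$. The inequalities $\ind<\fs_{1/2}$, $\fr_{1/2}<\fb$ and $\ind_*<2^{\aleph_0}$ of \cite{Val24} become parts of one chain, which holds in a single model with arbitrary regular values.
\end{abstract}

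\section{Introduction}

For $S,X\in[\omega]^\omega$ and $n>\min X$, let $d_n(S\,|\,X)=|S\cap X\cap n|/|X\cap n|$, and write $d_n(S)$ for $d_n(S\,|\,\omega)$. The splitting number $\fs$ and the reaping number $\fr$ concern sets $S$ that cut $X$ into two infinite pieces. Brendle, Halbeisen, Klausner, Lischka and Shelah \cite{BHKLS} considered four ways of requiring the pieces to have about the same size.

\begin{defn}
Let $0<\epsilon<1/2$. We say that $S$
\begin{itemize}
\item \textit{bisects} $X$ if $d_n(S\,|\,X)\to1/2$;
\item \textit{$\epsilon$-almost bisects} $X$ if $|d_n(S\,|\,X)-1/2|<\epsilon$ for almost all $n$;
\item \textit{weakly bisects} $X$ if $\liminf_n|d_n(S\,|\,X)-1/2|=0$;
\item \textit{cofinally bisects} $X$ if $d_n(S\,|\,X)=1/2$ for infinitely many $n$.
\end{itemize}
Putting these relations in place of ``$S$ splits $X$'' in the definition of $\fs$ gives $\fs_{1/2}$, $\fs_{1/2\pm\epsilon}$, $\fs^w_{1/2}$ and $\fs^\infty_{1/2}$. Doing so in the definition of $\fr$ gives $\fr_{1/2}$, $\fr_{1/2\pm\epsilon}$, $\fr^w_{1/2}$ and $\fr^\infty_{1/2}$.
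\end{defn}

The same paper introduces a variant of the independence number $\ind$.

\begin{defn}
A set $X$ is \textit{moderate} if $d_n(X)$ is eventually bounded away from $0$ and $1$. A family $\cI$ of moderate sets is \textit{$*$-independent} if $d_n(\bigcap\mathcal F)/\prod_{X\in\mathcal F}d_n(X)\to1$ for every finite $\mathcal F\subseteq\cI$. The least size of a maximal such family is $\ind_*$.
\end{defn}

We refer to \cite{Bla} for the classical invariants. The following eight inequalities hold in ZFC \cite{BHKLS,FKL}:
\begin{equation}\label{eight}
\begin{array}{ll}
\fs_{1/2\pm\epsilon}\le\fs_{1/2}\le\nonN,\qquad&\fs\le\fs^w_{1/2}\le\fs^\infty_{1/2},\\[4pt]
\covN\le\fr_{1/2}\le\fr_{1/2\pm\epsilon},&\fr^\infty_{1/2}\le\fr^w_{1/2}\le\fr.
\end{array}
\end{equation}
They are the dashed arrows of \cite[Figures 1 and 2]{Val24}: none was known to be consistently strict.

Farkas, Klausner and Lischka \cite{FKL} proved Con$(\mathrm{cof}(\mathcal M)<\fs_{1/2})$ and Con$(\fr_{1/2}<\mathrm{add}(\mathcal M))$. Valderrama \cite{Val24} proved Con$(\ind<\fs_{1/2\pm\epsilon})$ and Con$(\fr_{1/2\pm\epsilon}<\fb)$, and showed that $\ind_*=\aleph_1$ in the Cohen model over a model of CH. See \cite{BBT,Val25} for later work. These results do not separate $\fs_{1/2}$ from $\nonN$ or $\fr_{1/2}$ from $\covN$. Whether this can be done is asked in \cite[Questions A and C]{FKL}, and the second question is recorded as open in \cite{KL}. The dependence on $\epsilon$ is asked about in \cite{BHKLS,FKL}. Our main theorem settles these questions and contains the three inequalities of \cite{Val24} just mentioned.

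\begin{theorem}\label{main}
Assume GCH. Let $k\geq1$, let $0<\epsilon_1<\dots<\epsilon_k<1/2$, and let
\[
\mu_{-1}\le\mu_0\le\dots\le\mu_k\le\nu\le\lambda_k\le\dots\le\lambda_0\le\lambda_{-1}
\]
be uncountable regular cardinals. There is a ccc extension in which $\fb=\fd=\ind=\ind_*=\nu$ and, for $1\le i\le k$,
\[
\begin{array}{lll}
\covN=\mu_{-1},&\fr_{1/2}=\mu_0,&\fr_{1/2\pm\epsilon_i}=\mu_i,\\[3pt]
\nonN=\lambda_{-1},&\fs_{1/2}=\lambda_0,&\fs_{1/2\pm\epsilon_i}=\lambda_i.
\end{array}
\]
\end{theorem}

The other four inequalities in (\ref{eight}) need different forcing notions.

\begin{theorem}\label{second}
Each of $\fs<\fs^w_{1/2}$, $\fs^w_{1/2}<\fs^\infty_{1/2}$, $\fr^\infty_{1/2}<\fr^w_{1/2}$ and $\fr^w_{1/2}<\fr$ is consistent with ZFC.
\end{theorem}

In section \ref{sec:bis} we add bisecting reals with suborders of random forcing, and we isolate a Ramsey property that limits what their iterations can add. We also show that $\epsilon\mapsto\fr_{1/2\pm\epsilon}$ can be any non-decreasing function with uncountable regular values. In section \ref{sec:ind} we prove $\fb\le\ind_*$ and diagonalize $*$-independent families of any size. Theorem \ref{main} is proved in section \ref{sec:sub}, and Theorem \ref{second} in sections \ref{sec:err} and \ref{sec:fam}.

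Our results leave some comparisons between the chains in (\ref{eight}) undecided. For instance, we do not know whether ZFC proves $\fs^\infty_{1/2}\le\fs_{1/2}$ or $\fs^w_{1/2}\le\fs_{1/2\pm\epsilon}$.

\section{Bisecting forcing}\label{sec:bis}

In this section a subset of $\omega$ is identified with an element of $\sg^\omega$, which carries the uniform measure, and ``$0$-almost bisects'' means ``bisects''. For $R=\{r_0<r_1<\cdots\}$, $0<a<1$ and $N\geq1$, consider the closed set
\[
C(R,a,N)=\{x: |x(r_0)+\dots+x(r_{n-1})|<an\text{ for all }n\ge N\}.
\]
For $\epsilon>0$, $x$ $\epsilon$-almost bisects $R$ if and only if $x\in C(R,2\epsilon,N)$ for some $N$. We will use Hoeffding's inequality: a sum of at most $n$ independent uniform signs has absolute value at least $an$ with probability at most $2e^{-a^2n/2}$.

\begin{defn}
Let $0\le\epsilon<1/2$ and $Y\subseteq[\omega]^\omega$. The forcing $\QQ_\epsilon(Y)$ consists of the sets of positive measure of the form $[s]\cap\bigcap_{j<k}C(R_j,a_j,N_j)$, ordered by inclusion. Here $s\in\sg^{<\omega}$ and each $R_j$ is a cofinite subset of a member of $Y$. We require $a_j=2\epsilon$ if $\epsilon>0$, and that $a_j$ be rational if $\epsilon=0$.
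\end{defn}

Two conditions are compatible exactly when their intersection has positive measure, so $\QQ_\epsilon(Y)$ is ccc. It has size at most $|Y|+\aleph_0$, and its generic real $\epsilon$-almost bisects every member of $Y$. Similarly, for a set $Y$ of Borel null sets, let $\mathbb B(Y)$ be a suborder of random forcing of size $|Y|+\aleph_0$ that adds a real outside all of them. One may take the non-null finite intersections of cylinders and of fixed closed sets, disjoint from members of $Y$, whose measures tend to $1$.

Let $0\le b<1$. A measure on $\sg^M$ is \textit{$b$-biased} if its coordinates are independent and have means in $[-b,b]$. We write $u\in[\ell]^M$ as $u_0<\dots<u_{M-1}$. For a map $\iota$ defined on pairs and a word $\beta$ of length $M$, put $\iota(u,\beta)=\{\iota(u_p,\beta_p):p<M\}$.

\begin{defn}
A subset $P$ of a forcing notion is \textit{$b$-Ramsey} if the following holds. Let $M\le\ell$, and let $\cB\subseteq\sg^M$ have measure at least $1/2$ for some $b$-biased measure. Then there is $L$ such that, for every family $(q_F:F\in[L]^M)$ in $P$, there are $\beta\in\cB$ and a lexicographically increasing map $\iota:\ell\times\sg\to L$ for which $\{q_{\iota(u,\beta)}:u\in[\ell]^M\}$ has a lower bound.
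\end{defn}

We first need a law of large numbers. A \textit{character} in some variables with values $\pm1$ is the product of a finite set of them.

\begin{lemma}\label{characters}
Let $0\le b<a<1$ and $\gamma>0$. There is $N$ with the following property. If $\chi_0,\chi_1,\dots$ is a finite or infinite sequence of distinct characters in independent signs with means in $[-b,b]$, then with probability greater than $1-\gamma$ we have $|\chi_0+\dots+\chi_{n-1}|<an$ for all $n\ge N$.
\end{lemma}
\begin{proof}
Let $\Lambda=(1+b)/(1-b)$, and choose $0<\alpha\le1/2$ with $(1-(1-b)\Lambda^{-2})\Lambda^{2\alpha}\le1$. We show by induction that the average $f$ of $n$ distinct characters satisfies
\begin{equation}\label{moment}
\mathbb E(|f|-b)_+^2\le n^{-\alpha}.
\end{equation}
This is clear for $n=1$. If $n>1$, take a variable $\beta$ that occurs in some but not all of the characters. Then $|f|=|(1-w)f_0+w\beta f_1|$, where $0<w\le1/2$ and $f_0,f_1$ are averages of $(1-w)n$ and $wn$ distinct characters not involving $\beta$. Put $y_i=(|f_i|-b)_+$, $U=(1-w)y_0$ and $V=wy_1$.

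Condition on $f_0$ and $f_1$. We always have $(|f|-b)_+\le U+V$. With probability at least $(1-b)/2$ the two summands have opposite signs. In that case, since $z+b\ge\Lambda(z-b)_+$ for $z\in[0,1]$,
\[
(|f|-b)_+\le\max\{(U-\Lambda V)_+,(V-\Lambda U)_+\}\le|U-V|.
\]
For $U\ge V$ the maximum is at most $|U-\Lambda V|$, and $\frac{1+b}2(U+V)^2+\frac{1-b}2(U-\Lambda V)^2=U^2+\Lambda V^2$. For $U<V$ we get the smaller bound $V^2+\Lambda U^2$. So the conditional expectation of $(|f|-b)_+^2$ is at most $U^2+\Lambda V^2$. Using $|U-V|$ instead, it is also at most
\[
U^2+V^2+2bUV\le(1-(1-b)w)\big((1-w)y_0^2+wy_1^2\big).
\]
If $w\le\Lambda^{-2}$, the first bound gives (\ref{moment}), because $(1-w)^{2-\alpha}+\Lambda w^{2-\alpha}\le1$. Otherwise $\mathbb Ey_i^2\le\Lambda^{2\alpha}n^{-\alpha}$, and the second bound gives (\ref{moment}).

Now let $h=(a-b)/2$, $n_0=N$ and $n_{j+1}=\lfloor(1+h)n_j\rfloor+1$. If the average of the first $n_j$ characters has absolute value less than $b+h$, then the required inequality holds for $n_j\le n<n_{j+1}$. By (\ref{moment}), the probability of a failure is at most $h^{-2}\sum_jn_j^{-\alpha}$, which tends to $0$ with $N\to\infty$.
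\end{proof}

\begin{lemma}\label{single}
Suppose that $0\le b<2\epsilon$ or $b=\epsilon=0$. Then some dense subset of $\QQ_\epsilon(Y)$ is a countable union of $b$-Ramsey sets.
\end{lemma}
\begin{proof}
Let $a=2\epsilon$ if $\epsilon>0$, and let $a$ range over the rationals in $(0,1)$ otherwise. Put $a'=(a+b)/2$. Given $k\geq1$, take $N_1$ from Lemma \ref{characters} for $b$, $a'$ and $1/(2k)$. Fix $N\ge N_1/a'$ with $k\sum_{n\ge N}2e^{-a^2n/2}<1$. Let $P(s,k,a)$ be the set of conditions
\[
[s]\cap\bigcap_{j<k}C(R_j,a,N)\quad\text{with }\min R_j\ge|s|.
\]
The union of these sets is dense (we may ignore the trivial case $Y=\emptyset$). Indeed, given $q=[s]\cap\bigcap_{j<k}C(R_j,a_j,N_j)$, let $a=\min_ja_j$ and take $x\in q$ that bisects every $R_j$. For large $l$, the condition $[x\re l]\cap\bigcap_{j<k}C(R_j\setminus l,a,N)$ is contained in $q$.

Suppose that $P(s,k,a)$ is not $b$-Ramsey. Fix $M,\ell,\cB$ for which every $L$ has a counterexample $(q^L_F:F\in[L]^M)$. Let $g^L_{j,m}(F)$ be the $m$-th element of the set $R_j$ of $q^L_F$. Write $\mathbf Q$ for the rational line. By Ramsey's theorem and compactness, there are a set $\Gamma$ and maps $g_{j,m}:[\mathbf Q]^M\to\Gamma$, whose ranges cover $\Gamma$, such that:
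\begin{enumerate}
\item[(i)] whether $g_{j,m}(F)=g_{j',m'}(F')$ depends only on the indices and on the order pattern of $(F,F')$;
\item[(ii)] for every finite $D\subseteq\mathbf Q$ and every $d$, some increasing map from $D$ into some $L$ turns the equalities and inequalities among the $g_{j,m}(F)$, with $F\subseteq D$ and $m<d$, into those among the corresponding values of $g^L$.
\end{enumerate}
By (i), $\mathrm{Aut}(\mathbf Q,<)$ acts on $\Gamma$ by $\pi g_{j,m}(F)=g_{j,m}(\pi F)$. A finite set \textit{supports} $\gamma\in\Gamma$ if its pointwise stabilizer fixes $\gamma$. As in the ordered Mostowski model, the intersection of two supports is a support \cite[\S4.5]{Jech}. So every $\gamma$ has a least support. Moreover, $\gamma$ is determined by its orbit and its least support, since an increasing bijection of a finite set is the identity.

The orbit $o_{j,m}$ of $g_{j,m}(F)$ does not depend on $F$. Its least support is $\{F_p:p\in S_{j,m}\}$ for a set $S_{j,m}\subseteq M$ that does not depend on $F$ either. For fixed $j$ the pairs $(o_{j,m},S_{j,m})$ are distinct, because the $g_{j,m}(F)$ are.

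Regard $D=\ell\times\sg$ as a subset of $\mathbf Q$, and let $F(u,\beta)=\{(u_p,\beta_p):p<M\}$. Choose $d$ with
\[
k\ell^M\sum_{n>d}2e^{-(a-a')^2n/2}<1.
\]
Call the orbits $o_{j,m}$ with $m<d$ \textit{low}. Draw $\beta$ from a $b$-biased measure that gives $\cB$ measure at least $1/2$, and independently draw a uniform sign $z_o$ for each low orbit $o$. By Lemma \ref{characters} and the choice of $N$, with probability greater than $1/2$,
\begin{equation}\label{low}
\Big|\sum_{m<n,\ o_{j,m}\text{ low}}z_{o_{j,m}}\prod_{p\in S_{j,m}}\beta_p\Big|<a'n\qquad(j<k,\ n\ge N).
\end{equation}
(A sum with fewer than $N_1$ terms satisfies this trivially.) Fix $\beta\in\cB$ and $z$ satisfying (\ref{low}).

Let $\Gamma_0$ be the finite set of those $\gamma$ whose orbit $o$ is low and whose least support is contained in $D$. For such $\gamma$, let $x_0(\gamma)$ be $z_o$ times the product of the second coordinates of the members of that support. Consider the following event for a uniformly random $x\in\sg^\Gamma$:
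\begin{equation}\label{event}
\Big|\sum_{m<n}x\big(g_{j,m}(F(u,\beta))\big)\Big|<an\qquad(u\in[\ell]^M,\ j<k,\ n\ge N).
\end{equation}
Given $x\supseteq x_0$, the terms with low orbit add up to the sum in (\ref{low}), whatever $u$ is. The other terms are independent uniform signs with $m\ge d$. By the choice of $d$, the event has positive conditional probability. So it has some probability $\theta>0$.

Choose $d'$ with $k\ell^M\sum_{n>d'}2e^{-a^2n/2}<\theta$, and apply (ii) to $D$ and $d'$ to obtain $\iota:D\to L$. Relative to $[s]$, the requirements with $n\le d'$ of all the conditions $q^L_{\iota(u,\beta)}$ hold together with probability at least $\theta$. The remaining requirements fail with probability less than $\theta$. So these conditions have a lower bound, a contradiction.
\end{proof}

The number $L$ obtained in this proof does not depend on $Y$. The assertion that it works for all choices of the sets $R_j$ is $\Pi^1_1$, so the same $L$ works in every forcing extension.

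We turn to finite support iterations (fsi). Part (b) below is related to the observation of Santha and Vazirani \cite{SV} that no Boolean function removes the bias from all slightly biased sources.

\begin{lemma}\label{iteration}
Let $\kappa$ be regular and uncountable. Let $\PP$ be an fsi of ccc forcing notions, each of which is forced to be either a union of fewer than $\kappa$ centered sets, or of the form $\QQ_\epsilon(\dot Y)$ with $\epsilon\in V$. Suppose that Cohen forcing is used at a set $K$ of $\kappa$ many stages.
\begin{enumerate}
\item[(a)] In $V^\PP$ there are Borel null sets $N_\alpha$, $\alpha\in K$, such that every real lies outside fewer than $\kappa$ of them.
\item[(b)] Let $0<\eta<1/2$, and suppose that $\epsilon>\eta$ for every iterand of the second kind. In $V^\PP$ there are $c_\alpha\in[\omega]^\omega$, $\alpha\in K$, such that every real $\eta$-almost bisects fewer than $\kappa$ of them.
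\end{enumerate}
\end{lemma}
\begin{proof}
For (a), view reals as colorings $[\omega]^2\to2$. Represent the Cohen forcing at $\alpha\in K$ by finite sequences of clopen sets $U^\alpha_i$ of measure at most $2^{-i}$, and let $N_\alpha=\limsup_iU^\alpha_i$. For (b), let $c_\alpha$ be the usual Cohen subset of $\omega$.

If the conclusion fails, there are a name $\dot y$, a number $n_0$ and conditions $p_\alpha$, for $\kappa$ many $\alpha\in K$, such that
\[
\text{(a) }\ p_\alpha\Vdash\dot y\notin\bigcup_{i\ge n_0}\dot U^\alpha_i,\qquad\text{or}\qquad\text{(b) }\ p_\alpha\Vdash\dot y\in C(\dot c_\alpha,2\eta,n_0).
\]
Divide each iterand of the first kind into fewer than $\kappa$ centered pieces. Divide a dense part of each iterand of the second kind into the pieces given by Lemma \ref{single}, with parameter $0$ in case (a) and $\eta+\epsilon$ in case (b). We may assume that $p_\alpha\re\xi$ decides a piece containing $p_\alpha(\xi)$ for each $\xi$ in the support.

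After thinning out, the supports form a $\Delta$-system, and the pieces at each stage of the root do not depend on $\alpha$. We may also assume that $\alpha$ lies in the support of $p_\alpha$ but not in the root, and that $p_\alpha(\alpha)$ is a fixed sequence $w$ of length $n\ge n_0$. Let $\xi_1<\dots<\xi_t$ be the stages of the second kind in the root. Their pieces are $b$-Ramsey for a single $b$, where $b=0$ in case (a) and $2\eta<b<1$ in case (b).

Let $A=\sg^t$. Let $\pi$ be a product measure on $A^M$ such that, in each factor, the ratio of any two point masses is at most $(1+b)/(1-b)$.

\begin{claim}\label{word}
Let $\ell\ge M$ and $\pi(E)>1-2^{-t}$. There is $L$ with the following property. Choose distinct indices $\alpha_F$, $F\in[L]^M$, and let $p_F$ extend $p_{\alpha_F}$ only at the stage $\alpha_F$. Then there are $e\in E$ and $\iota:\ell\times A\to L$, with $\iota(v,\cdot)<\iota(v',\cdot)$ whenever $v<v'$, such that the conditions $p_{\iota(u,e)}$, $u\in[\ell]^M$, have a common extension.
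\end{claim}
\begin{proof}
Put $L_t=\ell$. Choose $L_{j-1}$ as in the $b$-Ramsey property of the piece at $\xi_j$, for $M$, $L_j$ and all admissible $\cB$. Let $L=L_0$. View a word $e\in A^M$ as $(e^1,\dots,e^t)$ with $e^j\in\sg^M$.

We go through the union of the supports in increasing order and build a common extension, discarding some of the $p_F$ on the way. A stage outside the root belongs to only one support. At a stage of the first kind in the root we use centeredness.

On reaching $\xi_j$, we have chosen $e^1,\dots,e^{j-1}$, and the remaining conditions are indexed by $[L_{j-1}]^M$. The conditional law of $e^j$ is $b$-biased. Let $\cB$ be the set of values of $e^j$ that at most double the conditional probability of the complement of $E$. By Markov's inequality, $\cB$ has measure at least $1/2$. Extend the condition built below $\xi_j$ to decide witnesses $e^j\in\cB$ and $\iota_j:L_j\times\sg\to L_{j-1}$ for the Ramsey property. Keep the conditions indexed by $\iota_j(u,e^j)$, $u\in[L_j]^M$, and take a lower bound of their values at $\xi_j$.

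At the end the conditional probability of the complement of $E$ is less than $1$, so $e\in E$. The map $\iota$ is the composition of the $\iota_j$.
\end{proof}

\textit{Case (a).} Let $M=2^tm$. For $F\in[\omega]^M$, let $U_F$ be the set of colorings for which $F$ has a homogeneous subset of size $m$. Its measure is at most $2^{M+1-\binom m2}$, which is below $2^{-n}$ for large $m$. Fix such an $m$, and take $\ell$ such that every $2$-coloring of $[\ell]^2$ has a homogeneous set of size $M$. Apply the claim with $\pi$ uniform, $E=A^M$ and $p_F(\alpha_F)=w\cc U_F$.

Some letter $e^*$ occurs at least $m$ times in $e$. In a generic extension containing the common extension, choose $u\in[\ell]^M$ such that $\{\iota(u_p,e^*):p<M\}$ is $y$-homogeneous. Then $y\in U_{\iota(u,e)}$, contrary to what $p_{\iota(u,e)}$ forces.

\textit{Case (b).} To each $\varphi:A\to\sg$ whose average $\theta$ is nonnegative, assign an interval $I_\varphi$. These intervals partition $M$. For $p\in I_\varphi$, let the $p$-th factor of $\pi$ be proportional to $1+b\varphi$. Then $\varphi(e_p)$ has mean $(\theta+b)/(1+b\theta)\ge b>2\eta$. Choose the intervals one after another, of length at least $n_0$, and so long that the event
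\[
E:\qquad\sum_{p\in I_\varphi}\varphi(e_p)>2\eta|I_\varphi|+2(n+\min I_\varphi)\quad\text{for all such }\varphi
\]
has probability greater than $1-2^{-t}$. Apply the claim with $\ell=M2^{|A|}$, letting $p_F$ force that $\dot c_{\alpha_F}\cap[n,n+L)=n+F$.

In a generic extension containing the common extension, there is $u\in[\ell]^M$ such that the functions $y(n+\iota(u_p,\cdot))$, $p<M$, are all equal. Their common value is $\varphi$ or $-\varphi$ for one of our functions $\varphi$. Let $F=\iota(u,e)$, and consider the initial segment of $c_{\alpha_F}$ that ends with the elements $n+F_p$, $p\in I_\varphi$. It has at most $n+\min I_\varphi$ other elements. Since $e\in E$, the average of $y$ over it has absolute value greater than $2\eta$. This contradicts what $p_F$ forces.
\end{proof}

\begin{cor}
Con$(\covN<\fr_{1/2})$ and Con$(\fs_{1/2}<\nonN)$.
\end{cor}
\begin{proof}
Assume CH. Add $\aleph_1$ Cohen reals and then iterate $\QQ_0([\omega]^\omega)$ for $\omega_2$ steps. This gives $\fr_{1/2}=\aleph_2$, while $\covN=\aleph_1$ by Lemma \ref{iteration}(a). If we add $\aleph_2$ Cohen reals and iterate for $\omega_1$ steps, the generic reals witness $\fs_{1/2}=\aleph_1$, while $\nonN=\aleph_2$ by the same lemma.
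\end{proof}

\begin{cor}\label{pattern}
Assume GCH. Let $\kappa\le\theta(\epsilon)\le\lambda$ be uncountable regular cardinals, where $\theta$ is non-decreasing on $(0,1/2)$. There is a ccc extension in which $\covN=\kappa$, $\fr_{1/2}=\min\theta$, $\fr_{1/2\pm\epsilon}=\theta(\epsilon)$ for all $\epsilon$, and $\fb=\fc=\lambda$.
\end{cor}
\begin{proof}
Take an fsi of length $\lambda$ that uses Cohen and Hechler forcing cofinally often. By bookkeeping, let it also use $\mathbb B(Y)$ for all $Y$ of size less than $\kappa$, $\QQ_0(Y)$ for all $Y$ of size less than $\min\theta$, and $\QQ_\epsilon(Y)$ for all $\epsilon\in V$ and all $Y$ of size less than $\theta(\epsilon)$. This gives the lower bounds and $\fb=\fc=\lambda$.

Lemma \ref{iteration}(a) gives $\covN\le\kappa$. For $\eta\in V$, the iterands $\QQ_\epsilon(Y)$ with $\epsilon\le\eta$ have size less than $\theta(\eta)$, so Lemma \ref{iteration}(b) gives $\fr_{1/2}\le\fr_{1/2\pm\eta}\le\theta(\eta)$. Finally, every new $\epsilon$ lies between two old ones with the same value of $\theta$, and monotonicity determines $\fr_{1/2\pm\epsilon}$.
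\end{proof}

Below $\fb$, the value of $\fr_{1/2}$ in this corollary is the only possible one.

\begin{prop}
If $\fr_{1/2}<\fb$, then $\fr_{1/2}=\min_\epsilon\fr_{1/2\pm\epsilon}$.
\end{prop}
\begin{proof}
Let $\mathcal R$ have size less than $\fb$ and less than every $\fr_{1/2\pm\epsilon}$. Choose $x_k$ that $2^{-k-2}$-almost bisects all members of $\mathcal R$. There is an increasing sequence $(n_k)$ such that, for each $R\in\mathcal R$ and almost all $k$, we have $|\sum_{i\in R\cap n}x_k(i)|\le2^{-k}|R\cap n|$ for all $n\ge n_k$. Let $x$ agree with $x_k$ on $[n_k,n_{k+1})$. For large $k$, this interval contributes at most $2^{1-k}|R\cap n|$ to $|\sum_{i\in R\cap n}x(i)|$. Hence $x$ bisects every $R\in\mathcal R$.
\end{proof}

\section{$*$-independent families}\label{sec:ind}

Here sets are identified with their indicator functions. Let $\Cov_n(f,g)$ be the covariance of $f$ and $g$ for the uniform measure on $n$. For a $*$-independent family $\cI$, let $\cI^\cap$ consist of $\omega$ and the finite intersections of members of $\cI$. Say that $X$ \textit{extends} $\cI$ if $X\notin\cI$ and $\cI\cup\{X\}$ is $*$-independent. Members of $\cI^\cap$ have positive lower density, so
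\[
X\text{ extends }\cI\iff X\text{ is moderate and }\Cov_n(X,C)\to0\text{ for all }C\in\cI^\cap.
\]
The advantage of this form is that it is linear in $X$. As in \cite[Section 4]{Val24}, we defeat a candidate $X$ by following it for a while. We do so only fractionally, and then round.

\begin{defn}
The conditions of $\mathbb I(\cI)$ are the triples $(s,\cC,\delta)$ such that $s\in2^n$ for some $n$, $\cC\subseteq\cI^\cap$ is finite and contains $\omega$, $\delta\in(0,1/8]$ is rational, and
\[
\Big|\sum_{i\in C\cap n}(s(i)-\tfrac12)\Big|+4^{|\cC|}\le\delta n/4\qquad(C\in\cC).
\]
We put $(s',\cC',\delta')\le(s,\cC,\delta)$ if $s'\supseteq s$, $\cC'\supseteq\cC$, $\delta'\le\delta$, and whenever $|s|\le m\le|s'|$ and $C\in\cC$, we have $|\Cov_m(s',C)|\le\delta$ and $1/4\le d_m(s')\le7/8$.
\end{defn}

\begin{lemma}\label{diag}
$\mathbb I(\cI)$ is $\sigma$-linked and has size at most $|\cI|+\aleph_0$. It adds a set $A$ that extends $\cI$, and no $X\in V$ extends $\cI\cup\{A\}$.
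\end{lemma}
\begin{proof}
Fix a condition $(s,\cC,\delta)$ with $n=|s|$. Take a partition of $\omega$ into at most $4^{|\cC|}$ pieces such that each member of $\cC$ is a union of pieces. Let $g:\omega\to[0,1/4]$ have finite support and vanish below $n$. By rounding along each piece, extend $s$ to $A\in2^\omega$ so that, on each piece, the partial sums of $A-\frac12-g$ starting at $n$ have absolute value at most $1$. For $m\ge n$ and $C\in\cC$ we get $|\sum_{i\in C\cap m}(A(i)-\frac12-g(i))|\le\delta n/4$. Therefore
\begin{equation}\label{round}
|\Cov_m(A,C)-\Cov_m(g,C)|\le\delta/2,\qquad 1/4\le d_m(A)\le7/8.
\end{equation}
Also, if $\cC'\supseteq\cC$ is a finite subset of $\cI^\cap$ consisting of unions of pieces and $\delta'\le\delta$, then $(A\re m,\cC',\delta')$ is a condition for all large $m$.

Take $g=0$. We see that two conditions with the same $s$, $\delta$ and $|\cC|$ are compatible. We also see that we can always enlarge $\cC$ and decrease $\delta$, so the generic set extends $\cI$.

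Now let $X\in V$ extend $\cI$. Choose $v>0$ and $n_1\ge n$ such that $\Cov_m(X,X)\ge v$ and $|\Cov_m(X,C)|\le\delta$ for all $m\ge n_1$ and $C\in\cC$. Put $\gamma=\min\{\delta,v\}/16$. For every large $m^*$ there is a finitely supported $\theta:\omega\to[0,1/4]$ that vanishes below $n_1$ and satisfies
\[
\theta(m^*)=1/4,\qquad|\theta(i)-\theta(m)|\le\gamma\log\frac{m+1}{i+1}\quad(i<m).
\]
Since $(m+1)^m\le e^mm!$, the average of $|\theta(i)-\theta(m)|$ over $i<m$ is at most $\gamma$. Hence, for every set $C$,
\[
|\Cov_m(\theta X,C)-\theta(m)\Cov_m(X,C)|\le\gamma .
\]
Round with $g=\theta X$ and the partition generated by $\cC\cup\{X\}$. By (\ref{round}), $(A\re m,\cC,\delta)$ extends the given condition for large $m$. If $m^*$ was large enough, then
\[
\Cov_{m^*}(A,X)\ge v/4-\gamma-O(1/m^*)\ge v/8.
\]
By density, the covariance of $X$ with the generic set does not tend to $0$.
\end{proof}

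If $\cI$ is countable, then $\mathbb I(\cI)$ is equivalent to Cohen forcing. Applying the lemma along $\omega_1$ Cohen reals, added last, removes the hypotheses on the ground model from the theorem of \cite[Section 4]{Val24}.

\begin{cor}
Adding uncountably many Cohen reals to any model forces $\ind_*=\aleph_1$.
\end{cor}

\begin{prop}\label{bi}
$\fb\le\ind_*$.
\end{prop}
\begin{proof}
The cardinal $\ind_*$ is uncountable \cite[Theorem 3.8]{BHKLS}. So let $\cI$ be an uncountable $*$-independent family of size less than $\fb$. Choose $c>0$ and distinct $X_k\in\cI$ such that, for each $k$, $c<d_n(X_k)<1-c$ for almost all $n$.

For $k\geq1$, list the $2^k$ atoms generated by $X_{k+2},\dots,X_{2k+1}$. Each has upper density at most $(1-c)^k$. Change $X_k$ into $X_{k+1}$ on one atom at a time. Doing this for $k=1,2,\dots$ produces a sequence of sets $Y_j$. By independence:
\begin{itemize}
\item the lower and upper densities of each $Y_j$ lie in $[c,1-c]$;
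\item the upper density $\delta_j$ of $Y_{j-1}\triangle Y_j$ tends to $0$;
\item for each $C\in\cI^\cap$ and almost all $j$, $\lim_n\Cov_n(Y_j,C)=0$.
\end{itemize}
Choose $n_j>jn_{j-1}$ such that $c/2<d_n(Y_j)<1-c/2$ and $d_n(Y_{j-1}\triangle Y_j)<\delta_j+1/j$ for $n\ge n_j$. Since $|\cI|<\fb$, we can also arrange that, for each $C\in\cI^\cap$ and almost all $j$, $|\Cov_n(Y_j,C)|<1/j$ for all $n\ge n_j$.

Let $A$ agree with $Y_j$ on $[n_j,n_{j+1})$. For $n$ in this interval, $d_n(A\triangle Y_j)\le\delta_j+2/j$. Thus $A$ extends $\cI$.
\end{proof}

\section{Restriction to submodels}\label{sec:sub}

We now prove Theorem \ref{main}. We first separate the reaping numbers at large values, and then intersect the forcing with elementary submodels. The second step is the method of Goldstern, Kellner, Mej\'ia and Shelah \cite{GKMS}; we give the argument for our situation.

We use the following fact about independent families \cite[Proposition 2.9]{Val24}. For every independent family $\mathcal J$ there is a $\sigma$-centered forcing that adds a set $m$ such that $\mathcal J\cup\{m\}$ is independent and no further ground model set can be added to it.

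\begin{proof}[Proof of Theorem \ref{main}]
Put $\epsilon_0=0$. For $0\le i\le k$, say that $y$ \textit{$i$-handles} $x$ if $y$ $\epsilon_i$-almost bisects $x$, and let $\QQ^i=\QQ_{\epsilon_i}$. Say that $y$ \textit{$(-1)$-handles} $x$ if $y$ lies outside the null set coded by $x$, and let $\QQ^{-1}=\mathbb B$. Write $\fr^i$ and $\fs^i$ for the reaping and splitting numbers of these relations, so that $\fr^{-1}=\covN$ and $\fs^{-1}=\nonN$. All names for reals below are nice names.

Choose successor cardinals $\lambda_{-1}<\tau_{-2}<\tau_{-1}<\dots<\tau_{2k+1}$, and let $\delta=\tau_{2k+1}^+$. Let $\PP$ be an fsi consisting of $\nu$ blocks of length $\delta$. Block $\zeta$ starts by adding:
\begin{itemize}
\item a Hechler real;
\item a set $m_\zeta$ as in the fact above, for the family $\{m_\xi:\xi<\zeta\}$;
\item a generic set $A_\zeta$ for $\mathbb I(\{A_\xi:\xi<\zeta\})$.
\end{itemize}
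The block also contains $\delta$ Cohen stages. Finally, it uses $\QQ^i(Y)$ for every $i$ and every set $Y$ of at most $\tau_{2i}$ many $\PP_{\delta\cdot\zeta}$-names. There are only $\delta$ such sets, by GCH.

In $V^\PP$ the Hechler reals form a scale of length $\nu$. The $m_\zeta$ form a maximal independent family, and the $A_\zeta$ form a maximal $*$-independent family by Lemma \ref{diag}. Moreover:
\begin{enumerate}
\item[(P1)] For every set of at most $\tau_{2i}$ many $\PP_{\delta\cdot\zeta}$-names, some name is forced to $i$-handle all of them.
\item[(P2)] For $j\in\{2i,2i+1\}$ there are names $\dot c^j_\beta$, $\beta<\tau_j^+$, such that every name $\dot y$ is forced to $i$-handle no $\dot c^j_\beta$ beyond some bound $\beta(\dot y)<\tau_j^+$.
\end{enumerate}
For (P2), use the ccc and Lemma \ref{iteration} with $\kappa=\tau_j^+$. The iterands $\QQ^{i'}(Y)$ with $i'\le i$ and the iterands $\mathbb I(\cdot)$ have size less than $\kappa$. Use part (a) for $i=-1$, part (b) with some $\eta\in(0,\epsilon_1)$ for $i=0$, and part (b) with $\eta=\epsilon_i$ for $i\ge1$.

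Let $\ell_{2i}=\lambda_i$ and $\ell_{2i+1}=\mu_i$. Fix a well-ordered $H(\chi)$ with $\chi$ large. By downward recursion on $j$, choose an increasing chain $(N^j_\alpha:\alpha<\ell_j)$ of elementary submodels of size $\tau_j$, with $N^j_\alpha\in N^j_{\alpha+1}$. Each $N^j_\alpha$ is to include $\tau_j$ and be closed under sequences of length less than $\tau_j$. It is also to contain the objects above and all chains with index greater than $j$. Put
\[
N^j=\bigcup_{\alpha<\ell_j}N^j_\alpha,\qquad N=\bigcap_jN^j,\qquad\PP'=\PP\cap N.
\]
Then $N$ is a countably closed elementary submodel. Since $\PP$ is ccc, $\PP'$ is a complete suborder of $\PP$, and the $\PP'$-names for reals are exactly the $\PP$-names for reals in $N$. Borel statements about such names are forced by $\PP'$ if and only if they are forced by $\PP$.

Since $\nu\subseteq N$, the scale and the two maximal families belong to $V^{\PP'}$, and they keep their properties there. Together with $\fd\le\ind$ and Proposition \ref{bi}, this gives $\fb=\fd=\ind=\ind_*=\nu$ in $V^{\PP'}$.

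Fix $i$. For each tuple $(\alpha_j:j\ge2i)$ with $\alpha_j<\ell_j$, consider $Z=\bigcap_{j\ge2i}N^j_{\alpha_j}$. This set has size at most $\tau_{2i}$. It belongs to $N^j$ for $j>2i$ by closure, and for $j\le2i$ by definability. So $Z\in N$. By (P1), for each $\zeta<\nu$ some name in $N$ is forced to $i$-handle all $\PP_{\delta\cdot\zeta}$-names in $Z$. There are at most $\lambda_i$ pairs $(Z,\zeta)$, and any fewer than $\mu_i$ names in $N$ are covered by a single pair. Thus $\PP'$ forces $\fr^i\ge\mu_i$ and $\fs^i\le\lambda_i$.

For $j\in\{2i,2i+1\}$ and $\alpha<\ell_j$, let $\beta_\alpha=\sup(N^j_\alpha\cap\tau_j^+)$. This ordinal is less than $\tau_j^+$. It belongs to $N^{j'}$ for $j'>j$ because $\tau_j^+\subseteq N^{j'}$, and for $j'\le j$ by definability. So $\dot c^j_{\beta_\alpha}\in N$. Every name $\dot y\in N$ lies in some $N^j_\alpha$, and then $\beta(\dot y)<\beta_\alpha$. By (P2), $\PP'$ forces $\fr^i\le\ell_j\le\fs^i$. The two values of $j$ give $\fr^i\le\mu_i$ and $\fs^i\ge\lambda_i$.
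\end{proof}

\section{Laver forcing with errors}\label{sec:err}

From now on a \textit{node} is a finite strictly increasing sequence of natural numbers, and $t\cc x$ is considered only for $x>\max t$. Laver forcing with an ultrafilter adds an unsplit real. We allow the generic sequence to leave the prescribed sets at a small rate. This is enough to preserve splitting families.

\begin{defn}
Fix a nonprincipal ultrafilter $\mathcal U$. Let $s$ be a node, let $j\ge0$ and $0<\delta<1$ be rationals, and let $A(t)\in\mathcal U$ and $h(t)\in\omega$ for all nodes $t$. The \textit{credit} of $s$ is $j$. On passing from $t\supseteq s$ to $t\cc x$, the credit changes by $\delta$ if $x\in A(t)$, and by $\delta-1$ otherwise. The tree $T(s,j,\delta,A,h)$ consists of the initial segments of $s$ and of those extensions of $s$ along which the credit is never negative and every step $t\cc x$ has $x\ge h(t)$. Let $\mathbb L^*(\mathcal U)$ be the set of these trees, ordered by inclusion.
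\end{defn}

Finitely many trees with the same stem have a common extension: take credit $0$, the least $\delta$, the intersections of the sets $A(t)$ and the maxima of the numbers $h(t)$. So the forcing is $\sigma$-centered. Let $X$ be the range of the generic sequence. We can always decrease $\delta$ and intersect all $A(t)$ with a given $S\in\mathcal U$. Hence $d_n(S\,|\,X)\to1$ for all $S\in\mathcal U$, and no ground model set weakly bisects $X$.

The next proof adapts the rank analysis of Baumgartner and Dordal \cite{BD}, which is also used in \cite[Section 3]{Val24}.

\begin{lemma}\label{errors}
For every $\mathbb L^*(\mathcal U)$-name $\dot Y$ for an infinite set, there are countably many infinite sets such that any $B$ splitting all of them is forced to split $\dot Y$.
\end{lemma}
\begin{proof}
Let $\dot y_k$ be the $k$-th element of $\dot Y$. Fix $\delta$ and $k$. A \textit{state} is a pair $(t,j)$, where $t$ is a node and $j\ge0$ is rational. It \textit{favors} $v$ if no tree $T(t,j,\delta,A,h)$ forces $\dot y_k\ne v$. A state that favors some value has rank $0$. For $\alpha>0$, the rank of $(t,j)$ is at most $\alpha$ if one of the following holds:
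\begin{enumerate}
\item[(i)] for $\mathcal U$-many $x$, the state $(t\cc x,j+\delta)$ has rank less than $\alpha$;
\item[(ii)] $j+\delta\ge1$ and, for infinitely many $x$, the state $(t\cc x,j+\delta-1)$ has rank less than $\alpha$.
\end{enumerate}

Every state has a rank. Otherwise, starting from a state $(s,j)$ without rank, we can recursively choose $A$ and $h$ so that no node $t\supseteq s$ of $T(s,j,\delta,A,h)$, paired with its credit, has a rank. Take a stronger tree that decides $\dot y_k$. It is compatible with every tree that has the same stem. So its stem, paired with any credit, has rank $0$, a contradiction.

Suppose that $(t,j)$ has rank $1$. For each $x$ witnessing (i) or (ii), choose a value $g(x)$ favored by the corresponding state. The range of $g$ is infinite. Otherwise $g$ would be constant on a set in $\mathcal U$ in case (i), or on an infinite set in case (ii), and $(t,j)$ would favor that constant.

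Our countable family consists of these ranges, for all $\delta$, $k$ and states of rank $1$. In addition, whenever $\delta$ and a state are such that the rank is $0$ for infinitely many $k$, we include an infinite set of values favored for these $k$, one for each.

Let $B$ split all these sets, and let a condition and $m\in\omega$ be given. We find an extension that puts an element of $B\setminus m$ into $\dot Y$. The argument for the complement of $B$ is the same. By making enough steps inside the sets $A(t)$, we may assume that the condition is $T=T(s,j+1,\delta,A,h)$ with $j\ge0$.

If $(s,j)$ has rank $0$ for infinitely many $k$, then for some $k$ it favors a value in $B\setminus m$, and we are done. Otherwise fix $k\ge m$ for which its rank is positive. From a state of rank greater than $1$, use (i) or (ii) to pass within $T$ to a state of smaller positive rank. At every step, the actual credit in $T$ exceeds the second coordinate of the state by at least $1$. We arrive at a state $(t,j')$ of rank $1$.

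Choose $x\ge h(t)$ with $g(x)\in B$. The spare unit of credit pays for the step to $t\cc x$. So this node belongs to $T$, and its credit is at least $j'+\delta$. Hence some extension of $T$ forces $\dot y_k=g(x)$.
\end{proof}

We state the standard limit argument in a form that also serves in the next section. Let $\mathcal O$ be a closed subset of a countable product of countable discrete spaces. Suppose that each set $B$ codes, in an absolute way, a $G_\delta$ subset of $\mathcal O$, whose members $B$ is said to \textit{beat}. For regular uncountable $\kappa$, call $(B_\alpha:\alpha<\kappa)$ \textit{winning} if every $\rho\in\mathcal O$ is beaten by $B_\alpha$ for club many $\alpha$.

\begin{lemma}\label{limit}
Let $\PP_\delta$ be an fsi of ccc forcing notions of limit length. A sequence that is forced to be winning at all earlier stages is forced to be winning by $\PP_\delta$.
\end{lemma}
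\begin{proof}
Only countable cofinality matters, so assume $\delta=\omega$. Let $\dot\rho$ name a member of $\mathcal O$. In $V^{\PP_m}$, take a decreasing sequence in the quotient forcing that decides more and more of $\dot\rho$. It determines some $\rho_m\in\mathcal O$. By the ccc, there is a club in $V$ on which $B_\alpha$ is forced to beat every $\rho_m$.

Fix $\alpha$ in this club, a condition $p\in\PP_m$, and one of the open sets defining the $G_\delta$ set of $B_\alpha$. A finite part of $\rho_m$ guarantees membership in this open set. So some extension of $p$ forces $\dot\rho$ into it.
\end{proof}

\begin{cor}\label{sw}
Con$(\fs<\fs^w_{1/2})$ and Con$(\fr^w_{1/2}<\fr)$.
\end{cor}
\begin{proof}
Let $B$ beat an increasing sequence if it splits its range. Start from CH and add Cohen reals $(B_\alpha:\alpha<\kappa)$. This sequence is winning, and it stays so along an fsi of forcings $\mathbb L^*(\mathcal U)$, by Lemmas \ref{errors} and \ref{limit}.

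Take $\kappa=\aleph_1$ and iterate for $\omega_2$ steps. The $B_\alpha$ witness $\fs=\aleph_1$. Any $\aleph_1$ sets appear at an intermediate stage, and none of them weakly bisects the next generic set. So $\fs^w_{1/2}=\aleph_2$.

Take $\kappa=\aleph_2$ and iterate for $\omega_1$ steps. The generic sets witness $\fr^w_{1/2}=\aleph_1$. Any $\aleph_1$ infinite sets are split by a single $B_\alpha$, so $\fr=\aleph_2$.
\end{proof}

\section{Laver forcing with a measure}\label{sec:fam}

It remains to destroy cofinally bisecting families while preserving weakly bisecting ones. The generic sequence will be sampled from small perturbations of a finitely additive measure. As in section \ref{sec:bis}, sets are functions with values $\pm1$.

\begin{defn}
Let $I=[\omega]^2$. For a set $B$, define $\hat B\in\ell^\infty(I)$ by $\hat B(\{i,j\})=B(i)B(j)$. A \textit{test} is a bounded sequence $(\rho_n)$ in $\ell^1(I)$ that tends to $0$ in each coordinate. The set $B$ \textit{beats} the test if $\liminf_n\langle\rho_n,\hat B\rangle\le0$. The test is \textit{simple} if each $\rho_n$ is rational and finitely supported, has norm at most $1$, and vanishes on $[n]^2$.
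\end{defn}

Every test has a subsequence which, up to a positive factor and an error tending to $0$ in norm, is a simple test. So a sequence that is winning for simple tests is winning for all tests, and Lemma \ref{limit} applies.

A Cohen real beats every ground model test. Indeed, the expectation of $\langle\rho_n,\hat B\rangle$ over the random extensions $B$ of a given finite sequence tends to $0$.

Let $\rho_n$ be the uniform probability on the pairs from the first $n$ elements of $X$, and let $D_n$ be the sum of $B$ over these elements. Then $\langle\rho_n,\hat B\rangle=(D_n^2-n)/(n^2-n)$. So if $B$ beats this test, it weakly bisects $X$.

Until the final corollary, assume that $\fc=\kappa$ is regular and that $(B_\alpha:\alpha<\kappa)$ is winning. A \textit{measure} is a finitely additive probability on $\mathcal P(\omega)$, which we also view as a functional on $\ell^\infty$. Bounded $\ell^1(I)$-valued functions are integrated coordinatewise. By a \textit{small model} we mean some $N\prec H(\chi)$ of size less than $\kappa$ with $N\cap\kappa\in\kappa$. The ordinal $N\cap\kappa$ belongs to every club in $N$.

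\begin{lemma}\label{measure}
There is a measure $\mu$ vanishing on finite sets such that, for every bounded $\sigma:\omega\to\ell^1(I)$ and club many $\alpha$,
\begin{equation}\label{commute}
\int\langle\sigma(x),\hat B_\alpha\rangle\,d\mu(x)=\Big\langle\int\sigma\,d\mu,\hat B_\alpha\Big\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Take a continuous $\in$-chain $(N_\xi:\xi<\kappa)$ of small models containing the sequence of the $B_\alpha$. Its union contains all reals. We construct measures $\mu_\xi$ such that all later ones agree with $\mu_\xi$ on $\ell^\infty\cap N_\xi$. Start with any measure vanishing on finite sets, and take weak$^*$ cluster points at limits.

At a successor step, write $N=N_\xi$, $\alpha=N\cap\kappa$ and $B=B_\alpha$. The set $B$ beats every test in $N$. We want $\mu_{\xi+1}$ to agree with $\mu_\xi$ on $\ell^\infty\cap N$ and to satisfy
\[
\mu_{\xi+1}(\langle\sigma,\hat B\rangle)=\langle\mu_\xi(\sigma),\hat B\rangle\quad\text{for all bounded }\sigma\in N.
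\]
Suppose that there is no such measure. By compactness, finitely many of these requirements are inconsistent. Separation in finite dimension, with rational coefficients, then gives bounded $g,\sigma\in N$ such that
\[
g(x)+\langle\sigma(x),\hat B\rangle\ge0\text{ for all }x,\qquad\mu_\xi(g)+\langle\mu_\xi(\sigma),\hat B\rangle<0.
\]
For a large finite $J\subseteq I$, the measure $\nu=\mu_\xi$ therefore satisfies
\[
\nu(g)+\langle\nu(\sigma)\re J,\hat B\re J\rangle+\|\nu(\sigma)\re(I\setminus J)\|<0.
\]
The parameters of this statement about $\nu$ belong to $N$, so some $\nu\in N$ satisfies it. In $N$, choose finitely supported measures $\nu_n$ such that $\nu_n(g)\to\nu(g)$ and $\nu_n(\sigma)\to\nu(\sigma)$ coordinatewise. Since $B$ beats the test $\nu_n(\sigma)-\nu(\sigma)$, we get $\nu_n(g)+\langle\nu_n(\sigma),\hat B\rangle<0$ for some $n$. This contradicts the pointwise inequality.

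Let $\mu$ agree with each $\mu_\xi$ on $\ell^\infty\cap N_\xi$. If $\sigma\in N_\xi$ and $\alpha=N_\xi\cap\kappa$, then the function $\langle\sigma,\hat B_\alpha\rangle$ belongs to $N_{\xi+1}$, so (\ref{commute}) holds. These $\alpha$ form a club.
\end{proof}

Fix such a $\mu$, and regard it as a Radon measure on $\beta\omega$. Every $f\in L^\infty(\mu)$ is an $L^1$-limit of a sequence in $\ell^\infty$. So for every $f$ and $\sigma$, (\ref{commute}) also holds with $f\,d\mu$ in place of $d\mu$ for club many $\alpha$.

By Maharam's theorem \cite{Mah}, the measure algebra of $\mu$ is a countable sum of atoms and of measure algebras of spaces $2^\theta$. Take the Walsh functions on each summand, and apply the Gram--Schmidt process to $1$ and the indicators of the summands. This gives an orthonormal basis $(e_\beta:\beta<\lambda)$ of $L^2(\mu)$ consisting of bounded functions, with $e_0=1$ and $\lambda\le\kappa$. Write $u_\beta$ for the coefficients of $u$, and $u_{>\beta}$ for its projection on the span of the basis vectors after $e_\beta$.

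A \textit{requirement} is a pair $c=(a,k)$, where $a\subseteq\lambda\setminus\{0\}$ is finite and $k\ge2$ is an integer. Its size $|c|$ is the least integer that bounds $k$, $|a|$ and $\|e_\beta\|_\infty$ for $\beta\in a$. Put $(a,k)\vee(a',k')=(a\cup a',\max\{k,k'\})$. Let $K(c,n)$ be the set of $u\in L^\infty(\mu)$ such that
\[
u_0=0,\qquad\|u\|_\infty\le1/k,\qquad u_\beta\ge k\big(n^{-1/4}+\|u_{>\beta}\|_2\big)\quad(\beta\in a).
\]
If $a=\{\beta_1>\beta_2>\cdots\}$, the function
\[
w(c,n)=n^{-1/4}\sum_jk(k+1)^{j-1}e_{\beta_j}
\]
satisfies the last family of inequalities. For $|c|\le m$, its supremum norm is at most $m(m+1)^mn^{-1/4}$. So there is an increasing function $n(m)$ such that $K(c,n)\ne\emptyset$ whenever $n\ge n(|c|)$.

\begin{defn}
A condition of $\mathbb L(\mu)$ is a triple $(s,c,W)$, where $s$ is a node, $c$ is a requirement with $|s|\ge n(|c|)$, and $W$ maps the nodes $t\supseteq s$ to $[0,1]$. We require that $W(s)<1$, that $W$ stays equal to $1$ once it reaches $1$, and that $W$ is a \textit{$c$-supermartingale}:
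\[
\int W(t\cc x)(1+u)\,d\mu(x)\le W(t)\qquad(t\supseteq s,\ u\in K(c,|t|)).
\]
The \textit{tree} of the condition consists of the initial segments of $s$ and the nodes $t\supseteq s$ with $W(t)<1$. Conditions are ordered by inclusion of their trees.
\end{defn}

Any $c$-supermartingale can be stopped at $1$, and we do this without comment. Every node of the tree above the stem has infinitely many successors in the tree. We will use two facts.
\begin{enumerate}
\item[(F1)] Conditions $(t,c,W)$ and $(t,c',W')$ are compatible if $W(t)+W'(t)<1$ and $|t|\ge n(|c|+|c'|)$.
\item[(F2)] Every $(s,c,W)$ has extensions $(t,c,W')$ with $t$ arbitrarily long and $W'(t)$ arbitrarily small.
\end{enumerate}
For (F1), use $c\vee c'$ and $\min\{1,W+W'\}$. For (F2), let $v<1$ be the infimum of $W$ above some long node of the tree. Take $t$ above that node with $W(t)$ close to $v$, and let $W'=(W-v)/(1-v)$. It follows that $\mathbb L(\mu)$ is $\sigma$-linked. It has size $\fc$, and its generic sequence is a branch of every tree in the generic filter.

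\begin{lemma}\label{sign}
No ground model set cofinally bisects the range of the generic sequence.
\end{lemma}
\begin{proof}
A set $S$ is a unit vector of $L^2(\mu)$. Let $\beta$ be least with $S_\beta\ne0$. Passing to the complement, assume $S_\beta>0$. If $\beta>0$, take $c_S=(\{\beta\},k)$ with $k\ge1/S_\beta$. For $u\in K(c_S,n)$,
\[
\int S(1+u)\,d\mu\ge S_\beta u_\beta-\|u_{>\beta}\|_2\ge n^{-1/4}.
\]
If $\beta=0$, the integral is at least $n^{-1/4}$ for large $n$ if we take $c_S=(\emptyset,k)$ with $k\ge2/S_0$.

By (F2), it is enough to consider conditions $(s,c,W)$ such that $s$ is long, $W(s)<1/2$, and $c$ has been replaced by $c\vee c_S$. Let $D(t)=\sum_{i<|t|}S(t(i))$. Consider a walk with independent steps $\pm1$, whose step at time $i$ has mean $i^{-1/4}$. Let $W'(t)$ be the probability that this walk, started at $D(t)$ at time $|t|$, is nonpositive at some time $\ge\max\{m,|t|\}$.

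This probability is non-increasing in $D(t)$, so $W'$ is a $c$-supermartingale. The walk tends to $+\infty$ almost surely, so $W'(s)<1/2$ for large $m$. The condition $(s,c,\min\{1,W+W'\})$ forces that $D$ is positive on all initial segments of the generic sequence of length at least $m$.
\end{proof}

The following notion is a form of the finitely additive strategies of Dubins and Savage \cite{DS}. A \textit{$c$-strategy from $s$} is a well-founded tree $H$ of nodes extending $s$, together with a choice of $u_t\in K(c,|t|)$ for every non-terminal $t\in H$. All immediate successors of a non-terminal node must belong to $H$. A bounded function $F$ on the terminal nodes extends to $H$ by
\[
F(t)=\int F(t\cc x)(1+u_t)\,d\mu(x).
\]
For a set $Z$ of nodes, let $r_Z$ be the extension of the function that is $0$ on the terminal nodes in $Z$ and $1$ on the other terminal nodes.

\begin{lemma}\label{strategy}
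Let $Z$ be a set of nodes extending $s$ that meets the tree of every condition with stem $s$. If $|s|\ge n(|c|)$ and $\gamma>0$, then some $c$-strategy from $s$ has $r_Z(s)<\gamma$.
\end{lemma}
\begin{proof}
Let $W(t)$ be the supremum of $1-r_Z(t)$ over all $c$-strategies from $t$. Then $W=1$ on $Z$. By joining almost optimal strategies from the successors of a node, we see that $W$ is a $c$-supermartingale. If $W(s)<1$, we obtain a condition with stem $s$ whose tree misses $Z$.
\end{proof}

\begin{lemma}\label{fair}
$\mathbb L(\mu)$ forces that $(B_\alpha:\alpha<\kappa)$ is winning.
\end{lemma}
\begin{proof}
Let $\dot\rho$ name a simple test. Let $N$ be a small model containing $\dot\rho$, $\mu$, the basis and the sequence of the $B_\alpha$. Put $\alpha=N\cap\kappa$ and $B=B_\alpha$. Such ordinals $\alpha$ contain a club, so it suffices to show that $B$ is forced to beat $\dot\rho$.

We know that $B$ beats all tests in $N$, and that (\ref{commute}) holds with $f\,d\mu$ for all $\sigma,f\in N$. Also, a member of $L^2(\mu)\cap N$ has countably many nonzero coefficients, so it is orthogonal to every $e_\beta$ with $\beta\ge\alpha$.

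Fix a condition $(s,c,W)$ with $c=(a,k)$, a rational $0<\gamma<1/12$, and $n_0\in\omega$. We find $n\ge n_0$ and an extension that forces $\langle\dot\rho_n,\hat B\rangle\le12\gamma$. Put
\[
m=|c|,\qquad C=m(m+1)^m,\qquad c'=(a\cap\alpha,\,k(C+1)),\qquad w_i=w((a\setminus\alpha,k),i).
\]
Then $c'\in N$, $\|w_i\|_\infty\le Ci^{-1/4}$, and $w_i$ is orthogonal to $L^2(\mu)\cap N$. By (F2), we may assume that $W(s)<\gamma$, $|s|\ge n(|c'|)$ and $C|s|^{-1/4}\le\min\{\gamma,1/(2k)\}$. We claim that
\begin{equation}\label{lift}
u\in K(c',i)\cap N\ \Longrightarrow\ u+w_i\in K(c,i)\qquad(i\ge|s|).
\end{equation}
The norm bound is clear. For $\beta\in a\setminus\alpha$, the inequality defining $K(c,i)$ involves only $w_i$. For $\beta\in a\cap\alpha$, the factor $C+1$ in $c'$ absorbs $\|w_i\|_2$.

Let $Z_n$ be the set of nodes $t\supseteq s$ for which some condition $(t,c_t,W_t)$ decides $\dot\rho_n$ and satisfies $W_t(t)<1/2$ and $|t|\ge n(|c_t|+m)$. By (F2), Lemma \ref{strategy} applies to $Z_n$.

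Work in $N$. For every $n$, choose these conditions and a $c'$-strategy $H_n$ from $s$ with $r_{Z_n}(s)<\gamma$. At a terminal node $t\in Z_n$, let $\sigma_n(t)$ be the value decided for $\dot\rho_n$. At the other terminal nodes, let $\sigma_n(t)=0$. Extend $\sigma_n$ to $H_n$. All its values have norm at most $1$ and vanish on $[n]^2$. Thus $(\sigma_n(s))_n$ is a test in $N$.

Fix $n\ge n_0$ with $\langle\sigma_n(s),\hat B\rangle<\gamma$, and write $H=H_n$, $\sigma=\sigma_n$ and $r=r_{Z_n}$. For $t\in H$ define
\[
\Phi(t)=\langle\sigma(t),\hat B\rangle-2\gamma\|\sigma(t)\|+4W(t)+4r(t).
\]
Let $t$ be non-terminal, $f=1+u_t$ and $w=w_{|t|}$. We show that
\begin{equation}\label{super}
\int\Phi(t\cc x)(f+w)\,d\mu(x)\le\Phi(t).
\end{equation}
For the term $W$, this follows from (\ref{lift}). For the term $r$ we have equality, since the function $x\mapsto r(t\cc x)$ belongs to $N$ and is therefore orthogonal to $w$.

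For the first two terms, put $g(x)=\sigma(t\cc x)$. By (\ref{commute}), $\int\langle g,\hat B\rangle f\,d\mu=\langle\sigma(t),\hat B\rangle$. The coordinates of $g$ and the function $\|g\|$ belong to $N$, so they are orthogonal to $w$. As $|w|\le\gamma\le2\gamma f$, every finite $J\subseteq I$ satisfies
\[
\Big|\int\langle g,\hat B\rangle w\,d\mu\Big|\le2\gamma\int\|g\re(I\setminus J)\|f\,d\mu\le2\gamma\Big(\int\|g\|f\,d\mu-\|\sigma(t)\re J\|\Big).
\]
Letting $J$ increase to $I$ proves (\ref{super}).

Now $f+w$ is a probability density. So every non-terminal $t$ has a successor at which $\Phi$ exceeds $\Phi(t)$ by at most $2^{-|t|-1}\gamma$. Since $\Phi(s)\le9\gamma$ and $H$ is well-founded, we reach a terminal node $t$ with $\Phi(t)\le10\gamma$. Then
\[
4W(t)+4r(t)\le1+12\gamma<2,\qquad\langle\sigma(t),\hat B\rangle\le12\gamma.
\]
Hence $t\in Z_n$ and $W(t)<1/2$. By (F1), $(t,c,W)$ and $(t,c_t,W_t)$ have a common extension, which is as required.
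\end{proof}

\begin{cor}\label{wi}
Con$(\fs^w_{1/2}<\fs^\infty_{1/2})$ and Con$(\fr^\infty_{1/2}<\fr^w_{1/2})$.
\end{cor}
\begin{proof}
Repeat the two constructions of Corollary \ref{sw} with the forcings $\mathbb L(\mu)$. At every intermediate stage we have $\fc=\kappa$, so Lemma \ref{measure} supplies a measure there. By Lemmas \ref{fair} and \ref{limit}, the Cohen reals $B_\alpha$ remain winning. Thus every infinite set is weakly bisected by club many of them. Together with Lemma \ref{sign}, this gives $\fs^w_{1/2}=\aleph_1<\fs^\infty_{1/2}=\aleph_2$ in the first model, and $\fr^\infty_{1/2}=\aleph_1<\fr^w_{1/2}=\aleph_2$ in the second.
\end{proof}

Corollaries \ref{sw} and \ref{wi} prove Theorem \ref{second}.

\begin{thebibliography}{BHKLS23}

\bibitem[BD85]{BD} J. E. Baumgartner and P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem[Bla10]{Bla} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

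\bibitem[BBT24]{BBT} C. Brech, J. Brendle and M. Telles, \emph{Density cardinals}, arXiv:2410.21102.

\bibitem[BHKLS23]{BHKLS} J. Brendle, L. J. Halbeisen, L. D. Klausner, M. Lischka and S. Shelah, \emph{Halfway new cardinal characteristics}, Ann. Pure Appl. Logic 174 (2023); arXiv:1808.02442.

\bibitem[DS65]{DS} L. E. Dubins and L. J. Savage, \emph{How to Gamble If You Must}, McGraw-Hill, 1965.

\bibitem[FKL23]{FKL} B. Farkas, L. D. Klausner and M. Lischka, \emph{More on halfway new cardinal characteristics}, J. Symbolic Logic; arXiv:2304.09698.

\bibitem[GKMS22]{GKMS} M. Goldstern, J. Kellner, D. A. Mej\'ia and S. Shelah, \emph{Cicho\'n's maximum without large cardinals}, J. Eur. Math. Soc. 24 (2022); arXiv:1906.06608.

\bibitem[Jec73]{Jech} T. Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[KL26]{KL} J. M. Keith and P. Leonetti, \emph{On maximal families of independent sets with respect to asymptotic density}, arXiv:2603.28922.

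\bibitem[Mah42]{Mah} D. Maharam, \emph{On homogeneous measure algebras}, Proc. Nat. Acad. Sci. U.S.A. 28 (1942), 108--111.

\bibitem[SV86]{SV} M. Santha and U. V. Vazirani, \emph{Generating quasi-random sequences from semi-random sources}, J. Comput. System Sci. 33 (1986), 75--87.

\bibitem[Val24]{Val24} D. Valderrama, \emph{Cardinal invariants related to density}, arXiv:2401.09649.

\bibitem[Val25]{Val25} D. Valderrama, \emph{Splitting families, reaping families, and families of permutations associated with asymptotic density}, arXiv:2506.21059.

\end{thebibliography}

\end{document}
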